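# Charge selection for optical vortices induced in amplifying nonlinear vapors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the net topological charge that necklace and azimuthon beams acquire in a cubic-quintic medium with diffusion and saturable gain. A single critical width, given in closed form, separates two regimes. Above it, the net charges found numerically by Zhang *et al.* are proved for every input amplitude. Below it, the charge of a weak input is fixed by comparing two Bessel integrals, and the empirical rules can fail. The results hold for the full nonlinear equation at arbitrarily long distances. The proof also gives the logarithmic delay of the beam edge in the complex Ginzburg-Landau equation, without a comparison principle or any stability assumption on the beam interior.

---

The net charge of the vortices in a beam is the winding number of the phase around its edge. For a superposition of two coaxial vortices, this is the charge of the locally stronger component [1]. In a nonlinear dissipative medium it is not known beforehand which component will be stronger. Simulations showed that diffusion fuses a necklace into its less charged component [2]. Zhang *et al.* [3,4] simulated necklaces and azimuthons in a three-level vapor and tabulated the induced vortices. They found two critical widths, a case-by-case list for narrow beams, and no definite vortex count between the two widths. We know of no derivation of these rules.

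The difficulty is that the edge of an amplified beam is a front invading an unstable state [5]. For the complex Ginzburg-Landau equation, the linear spreading speed is a proven upper bound on the front speed [6,7], while the logarithmic delay of the front was obtained by formal matching [7]. Proofs of this delay in other equations rely on positivity [8–10] or on a spectrally stable traveling front [11]. Selection of a pattern-forming front was proved only recently, for a pushed front [12]; see Ref. [13] for a review. Vortex generation in the Ginzburg-Landau flow with real coefficients on a torus is treated in Ref. [14].

In this Letter, we locate the beam edge to within a bounded distance and compute the charge that it encloses. The propagation equation is that of Ref. [3],

$$
i\partial_z\psi+\frac{1-i\beta}{2k}\nabla_\perp^2\psi+\frac k2\chi(|\psi|^2)\psi=0,\qquad \beta>0. \tag{1}
$$

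We assume a net small-signal gain, $g=-\frac k2\,\mathrm{Im}\,\chi(0)>0$. The susceptibility printed in Ref. [3] is absorbing at the quoted parameters, although the simulated beams grow and saturate. We therefore treat the coefficients of $\chi$ as free parameters.

Put $t=gz$, measure transverse lengths in units of $\ell=[(1+\beta^2)/(2kg\beta)]^{1/2}$, and remove a uniform phase. Equation (1) becomes

$$
L\psi=-V\psi,\qquad L=\partial_t-D\Delta-1,\qquad 1/D=1-i/\beta, \tag{2}
$$

where $V=f_3|\psi|^2+f_5|\psi|^4$ with complex $f_3,f_5$. Writing $\gamma=\arg D$, we have $\mathrm{Re}\,D=|D|^2=\cos^2\gamma$ and $\sin\gamma=(1+\beta^2)^{-1/2}$.

Below, $c$ and $C$ denote positive constants that may change from line to line. The only property of the nonlinearity that we use is saturation of the gain:

$$
\mathrm{Re}\,V\ge c\min(1,|\psi|^2),\qquad |V|\le C\min(1,|\psi|^2). \tag{3}
$$

This holds if $|\psi|\le\psi_{\max}$ and $\mathrm{Re}(f_3+f_5s)>0$ for $0\le s\le\psi_{\max}^2$. For the saturable law $V=f_3|\psi|^2/(1+|\psi|^2)$ with $\mathrm{Re}f_3>0$, it holds without any bound on $\psi$.

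In the cubic-quintic case the bound on $\psi$ is automatic if $\mathrm{Re}f_3>0$ and $3\,\mathrm{Re}f_5>2|f_5|$, by a standard argument. The quintic loss bounds $\psi$ in $L^2$ on unit disks, and $\nabla\psi$ in $L^2$ on unit space-time cylinders, uniformly. Since $\mathrm{Re}[\partial_j(V\psi)\,\partial_j\bar\psi]\ge-C|\partial_j\psi|^2$, the energy identity for $\nabla\psi$ then gives a uniform local $H^1$ bound. Sobolev's inequality and Duhamel's formula bound $|\psi|$.

The incident beam of Ref. [3] is

$$
\psi|_{t=0}=Af(r)\sum_\pm c_\pm e^{i(l\pm n)\theta},\qquad f(r)=\mathrm{sech}[a(r-R)],\qquad c_\pm=\frac{1\pm B}2. \tag{4}
$$

Here $a=\ell/r_0$ and $R=R_0/\ell$, where $r_0$ is the width and $R_0$ the radius of the ring. The numbers $l\pm n$ are integers and $n>0$. The input is a necklace for $B=0$ and an azimuthon for $0<B<1$.

We write $y=r/t$, and we denote by $Q$ the winding number of $\psi$ on a circle about the axis. The critical width, and an associated speed, are

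$$
r_c=\frac{1+\sqrt{1+\beta^2}}{\sqrt{2kg\beta}},\qquad y_c=2a(1+\sin\gamma)=\frac{2r_c}{r_0}. \tag{5}
$$

We begin with wide beams, whose edge is driven by the amplified tail of the input.

**Theorem 1.** *Assume (3). Let $r_0>r_c$ and $A>0$, and put $v=1/a+a\cos^2\gamma$ and $\xi=r-vt$. There is $\nu>0$ such that, for large $t$ and $0\le\xi\le t$,*

$$
\psi=F(r,t)\Big\{\sum_\pm c_\pm\Big[1-\frac{(l\pm n)^2D}{ty(y-2Da)}\Big]e^{i(l\pm n)\theta}+O(t^{-2}+e^{-\nu\xi})\Big\}, \tag{6}
$$

*where $ce^{-a\xi}\le|F|\le Ce^{-a\xi}$.*

For an azimuthon $c_+>c_-$, so $Q=l+n$ on the circle $\xi=K$, with $K$ a large constant. For a necklace with $l\ne0$, the $1/t$ term decides. Since $\mathrm{Re}[D/(y-2Da)]=(y-2a)/|y/D-2a|^2>0$, the less charged component is the stronger one. Hence $Q=l-n\,\mathrm{sgn}\,l$ on the circle $\xi=K\ln t$.

The main result concerns weak inputs of any width. Let $S=R+1$ and $\omega=\gamma/2-\pi/4$. Let the contour $\mathcal C$ consist of $[0,S]$ and the ray from $S$ in the direction $e^{i\omega}$. With $I_m$ the modified Bessel function, define for $0\le y<y_c$

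$$
H_m(y)=\int_{\mathcal C}I_m\Big(\frac{ys}{2D}\Big)f(s)\,s\,ds,\qquad \mathcal H(y,\theta)=\sum_\pm c_\pm H_{l\pm n}(y)e^{i(l\pm n)\theta}. \tag{7}
$$

For $y<2a$ the contour may be replaced by the positive real axis. Define also

$$
T=\ln\frac1A,\qquad \Gamma(t)=2\sqrt{t\,[\,t-T-\ln(t^2/T)\,]}. \tag{8}
$$

**Theorem 2.** *Assume (3), with constants independent of $A\le1$. Given $\varepsilon,\delta>0$ and $y_2<y_c$, there is $K$ with the following property. If $T\ge K$, $t\ge(1+\varepsilon)T$ and $\Gamma+K\le r\le y_2t$, then*

$$
\psi=\frac{A}{2Dt}\,e^{t-r^2/(4Dt)}\Big[1-e^{-2T(r-\Gamma)/(D\Gamma)}\Big]\big[\mathcal H(y,\theta)+\mathcal E\big],\qquad|\mathcal E|\le\delta. \tag{9}
$$

For $r_0<r_c$ we may take $y_2>2$, and then there is no upper limit on $t$. To read off the charge, put

$$
\Lambda(y)=c_+|H_{l+n}(y)|-c_-|H_{l-n}(y)|.
$$

Since $|\mathcal H|\ge|\Lambda|$, every circle covered by the theorem on which $|\Lambda|\ge2\delta$ carries the charge

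$$
\boxed{\,Q=l+n\,\mathrm{sgn}\,\Lambda(r/t)\,}. \tag{10}
$$

If $|\Lambda|\ge2\delta$ on the circle $r=\Gamma+K$, then Eq. (9) places $|\psi|$ there between two positive constants independent of $A$ and $t$. Outside this circle the field falls off exponentially, so $\Gamma$ is the edge of the beam. For a narrow beam with $\Lambda(2)\ne0$ and fixed small $A$, the edge is therefore at

$$
r=2t-2\ln t-T+\ln T+O(1),\qquad t\to\infty, \tag{11}
$$

and the final charge is $l+n\,\mathrm{sgn}\,\Lambda(2)$. The logarithms in Eq. (11) agree with those known for the real Fisher-KPP equation [8,10]. Here they hold for every $\beta>0$, even if the interior of the beam is chaotic.

Equation (10) also gives the history of the charge. As $y\to0$, $H_m(y)$ is asymptotic to a nonzero multiple of $y^{|m|}$. Just after saturation the beam therefore carries $Q_0=l-n\,\mathrm{sgn}\,l$, or $Q_0=n$ for an azimuthon with $l=0$.

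Each sign change of $\Lambda$ at a point $y_j<\min(2,y_c)$ marks a ring of vortices of total charge $\pm2n$, traveling in the dark region near $r=y_jt$. The edge overtakes this ring at $t\simeq T/(1-y_j^2/4)$. Table 1 collects the rules.

**Table 1.** Net charge enclosed by the beam edge.

| Input | Stage | Amplitude | Net charge |
|---|---|---|---|
| Any width, $l\neq0$ | just after saturation | small | $Q_0=l-n\,\mathrm{sgn}\,l$ |
| Necklace, $r_0>r_c$, $l\ne0$ | final | any | $Q_\infty=l-n\,\mathrm{sgn}\,l$ |
| Azimuthon, $r_0>r_c$ | final | any | $Q_\infty=l+n$ |
| Either, $r_0<r_c$, $\Lambda(2)\neq0$ | final | small | $Q_\infty=l+n\,\mathrm{sgn}\,\Lambda(2)$ |

For wide beams, $Q_0$ and $Q_\infty-Q_0$ are the charges of the "inner" and "outer" vortices of Ref. [3]. The sum $|Q_0|+|Q_\infty-Q_0|$ reproduces every count in the first two parts of the table there, including $3n-l$. The only case left out is the necklace with $l=0$, which keeps nodal lines by symmetry.

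For a thin ring, $r_0\to0$, the normalized integral $H_m(2)/\int_0^\infty f s\,ds$ tends to $I_m(R/D)$. The final charge is then $l+n$ if

$$
(1+B)\,|I_{l+n}(R/D)|>(1-B)\,|I_{l-n}(R/D)|, \tag{12}
$$

and $l-n$ if the reverse strict inequality holds. It follows that three of the empirical rules are not general laws. For sufficiently thin and weak rings:

1. An azimuthon with $n=1$ and large $l$ ends with charge $l-1$ instead of $l+1$, because $I_{l+1}/I_{l-1}\to0$ as $l\to\infty$.
2. An azimuthon with $l>n\ge3$ and large $R$ ends with $l+n$ instead of $l-n$, because $I_{l+n}/I_{l-n}\to1$ as $R\to\infty$.
3. A necklace can select its *more* charged component. Take $l=n=\beta=1/2$ and $R=1$. The power series give $|I_1(1-2i)|\approx0.79$ and $|I_0(1-2i)|\approx0.67$, so the final charge is 1 instead of 0.

To first order in $1/R$, condition (12) reads

$$
nl<N,\qquad N=\frac{R}{2\cos^2\gamma}\ln\frac{1+B}{1-B}.
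$$

A single value of $N$ between 10 and 12 reproduces the narrow-beam list of Ref. [3]. It gives $l+n$ for $n=1$ and $l\le10$, the switch after $l=5$ for $n=2$, and $l-n$ for $l>n\ge3$. The scalings $r_c\propto g^{-1/2}$ and $N\propto g^{1/2}$ also agree with the trends reported in Ref. [4] for faster-growing beams. These comparisons are only consistency checks, since those simulations used finite distances and an unknown $g$.

We now prove the theorems. We use the standard interior estimate for $w_t=D\Delta w-pw+j$ with bounded $p$ on a unit parabolic cylinder. It states that the Hölder norm of $w$ on a smaller cylinder, up to the final time, is at most $C(\|w\|_{L^2}+\|j\|_{L^\infty})$.

Let $U$ solve $LU=0$ with the input (4). Define $W$ and $G$ by

$$
(\psi,U)=\frac{A}{2Dt}e^{t-r^2/(4Dt)}\,(W,G).
$$

In the variables $\mathbf y=\mathbf x/t$ and $\sigma=1/t$, Eq. (2) becomes

$$
-\partial_\sigma W=D\Delta_{\mathbf y}W-t^2VW, \tag{13}
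$$

and $G$ satisfies the same equation with $V=0$.

**Lemma 1.** *Let $2a<y_1<y_c$ and $t\ge1$.*

*(a) For $y\le y_1$, $G$ and $\nabla_{\mathbf y}G$ are bounded, and $G=\mathcal H+O(1/t)$.*

*(b) For $y\ge y_1$, $|U|\le CAt^{1/2}\exp[(1-y_1^2/4)t-a(r-y_1t)]$.*

*(c) Let $y_c<2$ and let $t$ be large. Then $|U|\le Ce^{-a(r-vt)}$ for $y\ge2$. For bounded $y\ge2$, $U$ has the form (6) with error $O(t^{-2})$.*

*Proof.* By the heat kernel in polar coordinates, $G=\sum_\pm c_\pm G_{l\pm n}e^{i(l\pm n)\theta}$, where

$$
G_m=\int_0^\infty e^{-s^2/(4Dt)}I_m\Big(\frac{ys}{2D}\Big)f(s)\,s\,ds .
$$

For $\mathrm{Re}\,s\ge S$, $f$ is analytic and equals $2e^{-a(s-R)}[1+O(e^{-2a\mathrm{Re}\,s})]$. We may therefore follow $\mathcal C$ to any point of its ray and continue horizontally from there.

On such contours $w=ys/(2D)$ lies in a closed sector inside the right half-plane, so $|I_m(w)|\le C|w|^{-1/2}e^{\mathrm{Re}\,w}$. The integrand for $U$ is then at most $CA(|s|/rt)^{1/2}e^{t+J}$, where

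$$
J=-\mathrm{Re}\frac{(s-r)^2}{4Dt}-a\,\mathrm{Re}\,s=J_*-\mathrm{Re}\frac{(s-s_*)^2}{4Dt},
$$

with $s_*=r-2Dat$ and $J_*=a^2t\cos^2\gamma-ar$. The angle $\omega$ satisfies

$$
\mathrm{Re}\frac{e^{2i\omega}}D=0,\qquad \mathrm{Re}\frac{e^{i\omega}}D=\frac1{2\cos\omega},\qquad 4a\cos^2\omega=y_c .
$$

Hence $J$ is affine along the ray, with slope at most $(y-y_c)/(4\cos\omega)$.

For $y\le y_1$ we can thus send the corner of the contour to infinity. On $\mathcal C$ we have $|e^{-s^2/(4Dt)}|\le1$, and the rest of the integrand decays exponentially, as does its $\mathbf y$-gradient. This proves (a).

For $y\ge y_1$, put the corner at $S+t(y_c-2Da)$, which lies on the ray. On the horizontal part $s-s_*$ is real, so this part contributes at most $CAe^{t+J_*}$. On the ray, $J$ is at most its larger endpoint value. At the corner $J=J_*-[S-(y-y_c)t]^2/(4t)$. On $[0,S]$ we have $J\le-r^2/(4t)+yS/2$, and

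$$
-\frac{r^2}{4t}=J_*-\frac t4\,(y-y_c)\,[\,y-2a(1-\sin\gamma)\,]. \tag{14}
$$

At $y=y_1$, Eq. (14) gives $J_*\le-y_1^2t/4$. Since $y_1>2a$, both $J_*$ and $-r^2/(4t)+yS/2$ are at most $-y_1^2t/4-a(r-y_1t)+C$. This proves (b).

If $y\ge2>y_c$, then $J\le J_*-ct$ before the corner, and $s_*$ lies on the horizontal part at distance at least $ct$ from the corner. The bound in (c) follows, because $t+J_*=-a(r-vt)$. Now apply Laplace's method at $s_*$, using

$$
I_m(w)=\frac{e^w}{\sqrt{2\pi w}}\Big[1-\frac{4m^2-1}{8w}+O(w^{-2})\Big].
$$

The $m$th harmonic of $U$ has the radial factor $F\,[1-m^2Dt/(rs_*)+O(t^{-2})]$, where

$$
F=2Ae^{aR}(s_*/r)^{1/2}e^{(1+Da^2)t-ar}[1+O(1/t)]
$$

does not depend on $m$. ∎

The next lemma extends the weighted energy estimates of Refs. [6,7,15] to the difference between $\psi$ and a trial field $Z$.

**Lemma 2.** *For a real Lipschitz weight $\varphi$,*

$$
\frac d{dt}\int e^{2\varphi}|\psi-Z|^2d\mathbf x\le\int e^{2\varphi}\Big[2(\varphi_t+|\nabla\varphi|^2+1)|\psi-Z|^2+2|LZ||\psi-Z|+C|Z|^4\Big]d\mathbf x. \tag{15}
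$$

*Proof.* Put $\zeta=\psi-Z$. Multiply $L\zeta=-V\psi-LZ$ by $e^{2\varphi}\bar\zeta$, integrate by parts, and take real parts. Since $|D|^2=\mathrm{Re}\,D$, the cross term obeys

$$
2|D||\nabla\varphi||\zeta||\nabla\zeta|\le\mathrm{Re}D\,|\nabla\zeta|^2+|\nabla\varphi|^2|\zeta|^2 .
$$

By (3), $-\mathrm{Re}(V\psi\bar\zeta)\le|V||\psi|\,(|Z|-c|\psi|)$. This is positive only where $|\psi|\le|Z|/c$, and there it is at most $C|Z|^4$. Finiteness of the weighted integrals used below follows by first truncating $\varphi$ from above. ∎

On a bounded time interval $|U|\le CAe^{-ar}$. Taking $Z=U$ and $\varphi=\lambda r$ with $0<\lambda<2a$, we obtain on such an interval

$$
\int e^{2\lambda r}|\psi-U|^2d\mathbf x\le CA^4. \tag{16}
$$

From now on, $\eta$ is a smooth step that equals 0 on $(-\infty,1]$ and 1 on $[2,\infty)$.

*Proof of Theorem 1.* Since $y_c<2$, we have $a(v-2)=[1-a(1+\sin\gamma)][1-a(1-\sin\gamma)]>0$. There is a $\lambda\in(a,2a)$ with $\lambda^2-v\lambda+1<0$. If $a>1/2$, take $\lambda=1$. Otherwise take $\lambda$ just below $2a$, at which point the polynomial equals $4a^2-1-2a^2\cos^2\gamma<0$.

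Choose Cartesian axes in any orientation and put

$$
\varphi=\lambda(x_1-vt)-\mu|x_2|,\qquad Z=\eta(\xi+2)\,U.
$$

For small $\mu>0$ we have $\varphi_t+|\nabla\varphi|^2+1\le-c$. For large $t$, Lemma 1(c) and parabolic regularity show that $LZ$ is bounded and supported in $-1\le\xi\le0$. Also $|Z|^4\le Ce^{-4a\xi}$, and $Z$ vanishes for $\xi\le-1$.

Because $x_1-vt\le\xi$ and $\lambda<2a$, the integrals of $e^{2\varphi}|LZ|^2$ and $e^{2\varphi}|Z|^4$ are bounded. Equations (15) and (16) then bound $\int e^{2\varphi}|\psi-Z|^2$, uniformly in $t$ and in the orientation. Thus the $L^2$ norm of $\psi-U$ on a unit disk at $\xi\ge0$ is $O(e^{-\lambda\xi})$.

Finally, $(L+V)(\psi-U)=-VU$ and $|VU|\le C|U|^3+C|U||\psi-U|$. The interior estimate gives $|\psi-U|\le Ce^{-\lambda\xi}$. With Lemma 1(c), this is Eq. (6) with $\nu=\lambda-a$. ∎

*Proof of Theorem 2.* The saturated region acts on $W$ as an absorbing wall. This picture is familiar from Refs. [7,9]. We justify it by an iteration over scales, in the manner of Ref. [16].

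If $y_c>2$, enlarge $y_2$ so that $y_2>2$. Fix $y_1$ with $\max(2a,y_2)<y_1<y_c$, and note that $y_1/2<2a$. Put

$$
y_e^2=4\{1-\sigma[T+\ln(t^2/T)]\},
$$

so that $y_e=\Gamma/t$ whenever the right side is positive. Then

$$
|\psi|=\frac{t}{2|D|T}\,|W|\,e^{-t(y^2-y_e^2)/4},\qquad \frac{d(y_e^2)}{d\sigma}=-4\Big[T+\ln\frac{t^2}T-2\Big]. \tag{17}
$$

Consider a point $(\mathbf y_0,\sigma_0)$ with $t_0=1/\sigma_0\ge(1+\varepsilon)T$ and

$$
|\mathbf y_0|=y_e(\sigma_0)+u/T\le y_2,\qquad u\ge0 .
$$

Its distance from the edge in the original variables is $\xi=r-\Gamma=ut_0/T$. For large $T$ and all $t\le t_0$,

$$
Ae^{(1-y_1^2/4)t}\le e^{-c(T+t)}. \tag{18}
$$

This is clear if $y_1>2$. Otherwise $y_2<y_1<2$, and it follows from $y_e(\sigma_0)\le y_2$, which gives $(1-y_2^2/4)t_0\le T+C\ln T$.

It suffices to show that $W/(1-e^{-2u/(Dy_e)})-\mathcal H\to0$ along every sequence of solutions and points with $T\to\infty$ and $\xi\to\infty$. We may assume that the direction of $\mathbf y_0$ converges, and that $u$ converges in $[0,\infty]$.

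*Step 1: an estimate at scale $1/T$.* Put $\alpha=y_e(\sigma_0)/4$, which is bounded below in terms of $\varepsilon$. For $\sigma_0\le\sigma\le2/T$ define

$$
\tilde y=y_e(\sigma_0)-\alpha T(\sigma-\sigma_0),\qquad X=T(y-\tilde y),\qquad Z=\eta(X)\,U .
$$

Then $\tilde y\ge2\alpha$, and $y_e^2\le\tilde y^2$ by (17). Let $d=\min(1,y_1-y_2)$, and fix $\mu>0$, independent of the point, with $\mu\le\min(\alpha,d)/16$. We claim that at $\sigma=\sigma_0$

$$
T^2\int_{|\mathbf y-\mathbf y_0|\le d}e^{-2\mu T|\mathbf y-\mathbf y_0|}\,|W-\eta G|^2\,d\mathbf y\le C(e^{-\mu u}+e^{-cT}). \tag{19}
$$

Let $\Phi(y)=y^2/4$ for $y\le y_1$, continued by its tangent line for $y>y_1$. Put

$$
\varphi_0=t[\Phi(y)-1],\qquad\varphi_1=-\mu T\min(|\mathbf y-\mathbf y_0|,d)+2\mu^2T^2(\sigma-\sigma_0).
$$

For $\varphi=\varphi_0$, the quantity $\varphi_t+|\nabla\varphi|^2+1$ equals $\Phi-y\Phi'+\Phi'^2=0$. For $\varphi=\varphi_0+\varphi_1$ it equals $\sigma^2(|\nabla_{\mathbf y}\varphi_1|^2-\partial_\sigma\varphi_1)\le-\mu^2T^2\sigma^2$, because $\nabla_{\mathbf y}\varphi_1$ vanishes for $y>y_1$. Define

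$$
\mathcal I=\frac{4|D|^2}{A^2}\int e^{2\varphi}|\psi-Z|^2d\mathbf x.
$$

The part of $\mathcal I$ with $y\le y_1$ is $\int e^{2\varphi_1}|W-\eta G|^2d\mathbf y$.

First we bound $\mathcal I$ at $t=T/2$. Lemma 1(b) and $y_1/2<2a$ give

$$
A^{-2}\int_{y>y_1}e^{2\varphi_0}|U|^4d\mathbf x\le Ct^3A^2e^{2(1-y_1^2/4)t}. \tag{20}
$$

By Lemma 1(a), the corresponding integral over $y\le y_1$ is at most $CA^2e^{2t}$. Apply (15) with trial field $U$ and weight $\varphi_0$ on $1\le t\le T/2$, starting from (16). At $t=T/2$ this gives

$$
A^{-2}\int e^{2\varphi_0}|\psi-U|^2d\mathbf x\le CT^4e^{-T}.
$$

At that time $2\varphi_1\le8\mu^2T$ everywhere. Where $\eta\ne1$ we have $|\mathbf y-\mathbf y_0|\ge\alpha/2$, so $2\varphi_1\le-cT$. Hence $\mathcal I\le Ce^{-cT}$ at $t=T/2$.

Next we bound the sources for $t\ge T/2$. The residual $(\partial_\sigma+D\Delta_{\mathbf y})(\eta G)$ is $O(T^2)$ and is supported in $1\le X\le2$. For $X\ge1$ and $y\le y_1$, Eq. (17) applied to $U$ gives

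$$
t^2|Z|^2\le CT^2(t/T)^4e^{-2\alpha Xt/T}\le CT^2e^{-\alpha X/2}.
$$

We integrate (15), using its negative term and Young's inequality to absorb the factor $|\psi-Z|$ that multiplies the residual. The result is

$$
\mathcal I(\sigma_0)\le Ce^{-cT}+CT^2\int_{\sigma_0}^{2/T}\!\!\int_{X\ge1,\ |\mathbf y-\mathbf y_0|\le d}e^{2\varphi_1-\alpha X/2}\,d\mathbf y\,d\sigma .
$$

The first term includes all sources with $|\mathbf y-\mathbf y_0|>d$. There $2\varphi_1\le-\mu dT$, and the part with $y>y_1$ is integrable in $t$ by (18) and (20).

In the remaining integral, $T|\mathbf y-\mathbf y_0|\ge u+\alpha T^2(\sigma-\sigma_0)-X$. The exponent is therefore at most

$$
-\mu u-\mu T|\mathbf y-\mathbf y_0|-\tfrac12\mu\alpha T^2(\sigma-\sigma_0).
$$

Integration gives (19). Replacing $\varepsilon$ by $\varepsilon/2$, we may also use (19) at the slightly earlier times that occur below.

*Step 2: local estimates, and the case $u\to\infty$.* For a center $\mathbf y_*$ and a scale $\rho\le1/T$, put

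$$
w(\mathbf Y,\tau)=\frac{W(\mathbf y_*+\rho\mathbf Y,\ \sigma_0-\rho^2\tau)}{T\rho},\qquad M=\frac\rho\sigma,\qquad\Xi=\frac{y-y_e(\sigma)}\rho .
$$

Here $\tau\le0$, and the $Y_1$ axis points along $\mathbf y_0$. Write $\Omega_s=\{|\mathbf Y|<s,\ -s^2<\tau\le0\}$. By (13) and (17),

$$
w_\tau=D\Delta w-pw,\qquad p=M^2V,\qquad|\psi|=\frac{M|w|}{2|D|}e^{-M\Xi(y+y_e)/4}.
$$

Suppose that $M\ge1$ and that $w$ is bounded in $L^2$ on some cylinder. On any smaller cylinder we then have

$$
\iint\big(|\nabla w|^2+\mathrm{Re}\,p\,|w|^2\big)\le C,\qquad\iint_{\Xi\le0}M^2|w|^2\le C,\qquad|p|\le CM^8e^{-cM\Xi}\ \ \text{for }\Xi\ge0. \tag{21}
$$

The first bound is the energy identity with a cutoff, since $\mathrm{Re}\,p\ge0$. For the second, $\Xi\le0$ implies $|\psi|\ge cM|w|$. By (3), either $M|w|\le1$ or $\mathrm{Re}\,p\ge cM^2$. For the third, $|p|\le CM^2$, so the interior estimate on cylinders of radius $c/M$ gives $|w|\le CM^2$. We insert this in $|p|\le CM^2|\psi|^2$.

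If $u\to\infty$, take $\mathbf y_*=\mathbf y_0$ and $\rho=1/T$, so that $w=W$. By (19), $W-G\to0$ in $L^2(\Omega_1)$. By (21), $p\to0$ uniformly on $\Omega_{3/4}$. The interior estimate gives $W-G\to0$ at $(\mathbf y_0,\sigma_0)$, and Lemma 1(a) settles this case.

*Step 3: the limiting profile, and the case $0<\lim u<\infty$.* If $u$ is bounded, then $t_0/T=\xi/u\to\infty$. Hence $y_e(\sigma_0)\to2$, and we are in the case $y_2>2$. Let $H_*$ be the limit of $\mathcal H$ at $\mathbf y_0$. Take $\mathbf y_*$ on the edge in the direction of $\mathbf y_0$, and take $\rho=1/T$.

Locally uniformly in $\tau\le0$, we have $M\to\infty$ and, by (17), $\Xi\to Y_1-\tau$. The logarithm in (17) contributes only $O(T^{-1}\ln T)$ to $\Xi$, because it is integrated over a $\sigma$-interval of length $O(T^{-2})$.

By (19), $w$ is locally bounded in $L^2$. By (21), $w\to0$ in $L^2$ behind the edge, and $p\to0$ locally uniformly ahead of it. Poincaré's inequality in $Y_1$ bounds the local $L^2$ norm of $w$ on the strip $|\Xi|<s$ by $Cs+o(1)$. A subsequence therefore converges in $L^2_{\rm loc}$, and locally uniformly in $Y_1>\tau$.

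The limit $w_\infty$ solves $w_\tau=D\Delta w$ in $Y_1>\tau$. It has zero trace on $Y_1=\tau$, since it vanishes behind that plane and its gradient is locally square integrable. The difference

$$
\zeta=w_\infty-H_*\big[1-e^{-(Y_1-\tau)/D}\big]
$$

has the same two properties. By (19), the integral of $|\zeta|^2$ over any unit disk in $Y_1>\tau$, or cut by its boundary, is at most $Ce^{-\mu(Y_1-\tau)}$, uniformly in $\tau$.

With $\varphi=\frac\mu4(Y_1-\tau-|Y_2|)$, the integral $\int_{Y_1>\tau}e^{2\varphi}|\zeta|^2d\mathbf Y$ is thus bounded for all $\tau\le0$. The calculation in Lemma 2 shows that it decreases exponentially in $\tau$, because $\varphi_\tau+|\nabla\varphi|^2=-\mu/4+\mu^2/8<0$. Sending the initial time to $-\infty$ gives $\zeta=0$, so

$$
w_\infty=H_*\big[1-e^{-(Y_1-\tau)_+/D}\big]. \tag{22}
$$

Evaluating at $\mathbf Y=(u,0)$ and $\tau=0$ settles the case $0<\lim u<\infty$.

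*Step 4: the case $u\to0$.* This case governs $t\to\infty$ at fixed $A$. Keep the same center, and for $\sigma_0\le\rho\le1/T$ put

$$
h=C_0\big[(\sigma_0/\rho)^{1/2}+(T\rho)^{1/2}\big].
$$

For a suitable constant $C_0$, the following hold on $\Omega_1$:

$$
1/M\le\sigma_0/\rho+\rho\le h^2,\qquad|\Xi-Y_1|\le C\rho\,[T+\ln(1/\rho)]\le h/2 .
$$

Suppose that $h$ is small and $\|w\|_{L^2(\Omega_1)}\le C$. We claim that there is a solution $w^\circ$ of $w_\tau=D\Delta w$ on $\Omega_{1/2}$, odd in $Y_1$, with

$$
\|w-w^\circ\,1_{Y_1>0}\|_{L^2(\Omega_{1/2})}\le Ch^{1/2}. \tag{23}
$$

On $\Omega_{3/4}$, Eq. (21) and Poincaré's inequality give $\|w\|_{L^2(Y_1\le2h)}\le Ch$. For $Y_1\ge h$, Eq. (21) gives $|p|\le CM^8e^{-c\sqrt M}\le Ch^2$.

Let $\chi_0$ be a cutoff supported in $\Omega_{3/4}$ and equal to 1 on $\Omega_{1/2}$. Write $\eta_h=\eta(Y_1/h)$, and let $w_1$ be the odd extension of $\chi_0\eta_hw$. On $\Omega_{1/2}$ it satisfies $(\partial_\tau-D\Delta)w_1=j$, where $j$ is the odd extension of

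$$
-\chi_0\,(\eta_hpw+2D\eta_h'\,\partial_1w+D\eta_h''\,w).
$$

The first term is $O(h^2)$ in $L^2$. The other two are $O(1/h)$ in $L^2$ and are supported in $|Y_1|\le2h$. An odd function $\phi\in H^2$ satisfies $\|\phi\|_{L^2(|Y_1|\le2h)}\le Ch^{3/2}\|\phi\|_{H^2}$. Hence $j$ is $O(h^{1/2})$ in $L^2_\tau H^{-2}$.

Let $w_2$ solve $(\partial_\tau-D\Delta)w_2=j$ in the whole plane, with zero data at $\tau=-1$. Taking the Fourier transform in $\mathbf Y$ and applying Young's inequality in $\tau$ gives $\|w_2\|_{L^2}\le Ch^{1/2}$. Then $w^\circ=w_1-w_2$ satisfies (23).

We now iterate over the scales $\rho_i=q^i\kappa/T$, with $q$ and $\kappa$ small. Let $h_i$ be the corresponding values of $h$. At scale $\rho_i$, put

$$
E_i=\|w-b_i(Y_1)_+\|_{L^2(\Omega_1)},\qquad b_0=H_*/D,\qquad b_{i+1}=\partial_1w^\circ(0,0).
$$

By (22), $E_0\le C\kappa+o(1)$. The function $w^\circ-b_iY_1$ is an odd solution of the constant-coefficient equation, with $L^2$ norm at most $C(E_i+h_i^{1/2})$. Interior derivative estimates and Taylor's formula give

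$$
|b_{i+1}-b_i|\le C(E_i+h_i^{1/2}),\qquad\sup_{\Omega_q}|w^\circ-b_{i+1}Y_1|\le Cq^2(E_i+h_i^{1/2}).
$$

Passing to the next scale replaces $w$ by $q^{-1}w(q\mathbf Y,q^2\tau)$. Therefore

$$
E_{i+1}\le CqE_i+Cq^{-3}h_i^{1/2}.
$$

Fix $q$ so that $Cq\le1/2$. Stop at the index $i_*$ for which the coordinate $Y_1=\xi\sigma_0/\rho_{i_*}$ of $\mathbf y_0$ lies in $(q/2,1/2]$. This index exists because $u\to0$. Summing two geometric series gives $\sum_{i\le i_*}h_i^{1/2}\le C(\kappa^{1/4}+\xi^{-1/4})$. By induction,

$$
\sum_{i\le i_*}E_i+\max_{i\le i_*}|b_i-b_0|\le C\kappa^{1/4}+o(1).
$$

For small $\kappa$, the same induction maintains the bound on $\|w\|_{L^2(\Omega_1)}$ needed for (23).

At the last scale, $|p|\le Ch^2$ on a cylinder of radius $q/4$ about the target point. Applying the interior estimate there to $w-b_{i_*}Y_1$ gives

$$
W(\mathbf y_0,\sigma_0)=u\,\big[H_*/D+O(\kappa^{1/4})+o(1)\big].
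$$

Since $1-e^{-2u/(Dy_e)}=(u/D)[1+o(1)]$ and $\kappa$ is arbitrarily small, the last case is settled. ∎

For a narrow beam, Step 1 also controls the region $y\ge y_2>2$. There $\varphi_0\ge ct$ and $\varphi_1\ge-T$, so the bound on $\mathcal I$, Lemma 1 and the interior estimate show that $\psi$ is exponentially small.

In conclusion, the net charge of an amplified necklace or azimuthon is decided at its edge, and the critical width (5) separates two mechanisms. A wide beam takes its charge from the tail of the input. A narrow, weak beam takes it from the Bessel integrals (7), through the rule (10). The intermediate range of widths seen in simulations needs no separate rule for the final net charge.

The theorems count charge algebraically, so they do not exclude additional vortex-antivortex pairs in the saturated interior. They also leave open the borderline cases $r_0=r_c$ and $\Lambda(2)=0$, strong narrow inputs, and media whose gain initially increases with intensity.
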